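\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{microtype}
\usepackage{amsmath,amsthm,amsfonts}

\newcommand{\defn}[1]{\textbf{\emph{#1}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\base}{\operatorname{base}}
\newcommand{\due}{\operatorname{due}}
\newcommand{\sent}{\operatorname{sent}}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\Refresh}{\textsc{Refresh}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\title{Online Non-Clairvoyant Root-to-Leaf Scheduling\\ in Write-Optimized Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A write-optimized tree saves IOs by moving messages toward its leaves in batches. Operations such as secure deletes take effect only when their message arrives at a leaf, so the order of the flushes determines their latency. Chung, Jannen, McCauley, and Simon gave an $O(1)$-approximation for average completion time when all messages and all paths are known in advance. They asked what can be done when messages arrive online and the scheduler does not know their paths.

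We answer this question in their model, with buffers of size exactly $B$ and any number $P$ of parallel flushes. Our scheduler sees the key of a message when it arrives, and it learns the pivots of a node only by flushing to that node. We give a deterministic $O(1)$-competitive algorithm for weighted completion time.

Our main result concerns average flow time, the time from the arrival of a message to its delivery. Constant competitiveness for this objective requires extra speed even when the tree has height one. For trees of height $h$ we give a randomized algorithm that is $O(1)$-competitive with speed $O(\log\log h)$. In a $B^\varepsilon$-tree with $n$ leaves, this speed is $O(\log\log\log n)$. The main tool is a deterministic rule for deciding how far up the tree a sequence of flushes should begin.

Finally, we show that keys are necessary. A scheduler that learns only the next edge of each message loses a factor of $\Omega(B^\varepsilon)$.
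\end{abstract}

\section{Introduction}

A $B^\varepsilon$-tree~\cite{BF03} is a search tree with a buffer in every internal node. An update enters at the root as a \defn{message}, and it descends in \defn{flushes}, each of which carries up to $B$ messages across one edge. In the disk access machine model~\cite{AV88}, one IO performs up to $P$ flushes. The tree is efficient because many messages share each flush.

Sharing requires waiting, and some messages cannot wait indefinitely. A secure delete has to erase the copy of an item in its leaf, and a deferred query has to inspect that leaf. Chung, Jannen, McCauley, and Simon~\cite{CJMS24} introduced \defn{write-optimized root-to-leaf message scheduling}, or \defn{WORMS}, to study such operations. In their problem a set of messages with known paths starts at the root, and the goal is to minimize the average time at which they reach their leaves. They proved that WORMS is NP-hard and gave an $O(1)$-approximation. They left the online, non-clairvoyant version open.

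\paragraph{Arrivals and Unknown Paths}
A running database does not know which operations will arrive next. It also does not know the path of an operation that has arrived. It has the key, but the pivots that route this key are on disk, and reading them costs IOs. A scheduler must therefore divide its IOs between finding out which messages travel together and moving them.

\paragraph{Latency in a Running System}
Once messages arrive over time, completion time is a weak measure. A message that arrives after a year can be delayed by another year at a loss of only a factor of two. The latency that a user observes is the \defn{flow time}, which is completion time minus release time.

Flow time is much less forgiving. A scheduler that wastes a small fraction of its IOs can build up an unbounded backlog on an input where the optimal backlog stays bounded. The standard approach is \defn{speed augmentation}~\cite{KP00}: the online scheduler performs $s$ IOs in the time in which the optimum performs one, and we ask how large $s$ must be for a constant competitive ratio.

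\paragraph{Convoys}
A natural policy gives each message an equal share of the IOs, and flushes an edge once the messages waiting for it have paid for a flush. Consider, however, $h$ messages for one leaf that are spaced one level apart. They advance at the same rate and never meet, so they use $\Theta(h^2)$ flushes. A single pass from the root would collect them all with $h$ flushes. Always starting from the root is also wasteful, since the upper part of the path may be long and nearly empty.

The central question is thus how far above an urgent message the scheduler should start. On a path, doubling is the natural answer. In a tree, a pass made for one branch leaves messages behind at the entrance of every other branch, and so it creates new convoys.

\subsection{Results}

All of our algorithms are online and non-clairvoyant, and they obey the buffer size $B$ exactly. They are compared with an optimal offline schedule that knows the tree and runs at speed one. Hidden constants are absolute: they do not depend on $B$, $P$, the height $h$, or the fanout. We write
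\[
 \Lambda = 1+\lfloor \log_2(1+\log_2 h)\rfloor .
\]

\begin{theorem}\label{thm:flow}
There is a randomized algorithm with speed $O(\Lambda)$ whose expected total flow time on every instance is $O(1)$ times the optimum.
\end{theorem}

For the objective studied in~\cite{CJMS24} we need neither speed nor randomness, and we can allow weights.

\begin{theorem}\label{thm:completion}
There is a deterministic algorithm with speed one that is $O(1)$-competitive for total weighted completion time.
\end{theorem}

The same tools control the worst latency.

\begin{theorem}\label{thm:max}
There is a deterministic algorithm with speed $O(1)$ that is $O(1)$-competitive for maximum flow time.
\end{theorem}

Theorem~\ref{thm:flow} cannot hold at speed one. With $h=P=1$ and $B$ large, WORMS is broadcast scheduling with one page per leaf. There, every randomized algorithm at speed one has competitive ratio $\Omega(\sqrt n)$ for total flow time on $n$ pages~\cite{BCKN05}. We do not know whether constant speed suffices for all heights.

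Our algorithms use the keys of messages whose paths are still unknown. Call a scheduler \defn{blind} if it has no keys, and learns the next edge of a message only when the message reaches the upper endpoint of that edge.

\begin{theorem}\label{thm:blind}
Let $2\le F\le B$ and $P=1$. On trees of height two and fanout $F$, every randomized blind scheduler with speed $s$ has competitive ratio $\Omega(F/s)$ for total completion time and for total flow time. This holds even if all messages are released at time zero.
\end{theorem}

\subsection{Related Work}

The closest work is that of Chung et al.~\cite{CJMS24}. We use their definition of a valid schedule. We also use their idea of sending a set of $\Theta(B)$ messages without stopping to the node where it splits up, so that few sets compete for any buffer.

For broadcast scheduling, Edmonds and Pruhs~\cite{EP03} gave an $O(1)$-speed $O(1)$-competitive algorithm for flow time. Im and Moseley~\cite{IM12} and Bansal, Krishnaswamy, and Nagarajan~\cite{BKN14} reduced the speed to $1+\varepsilon$. Robert and Schabanel~\cite{RS07} considered requests for sets of pages, as does~\cite{BKN14}, and showed that bandwidth should be divided among requests rather than pages. We follow that principle. We also favor the most recent arrivals, as in the LAPS algorithm of Edmonds and Pruhs~\cite{EP12}. A message resembles a request for the edges of its path, but pages can be received in any order, and a broadcast has no capacity or buffer limit. Convoys do not arise in that setting.

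In online multi-level aggregation~\cite{BBB20}, one pays for rooted subtrees in order to serve requests with deadlines or delay costs. On weighted trees of depth $D$, ratio $O(D)$ was obtained by Buchbinder, Feldman, Naor, and Talmon~\cite{BFNT17} for deadlines and by Ahmadian, Chawla, Kumar, Purohit, and Zhang~\cite{ACKPZ26} for delays. That problem has no limit on throughput and no intermediate buffers, so its bounds are not directly comparable with ours. We borrow from~\cite{BFNT17} the idea that a necessary edge should pay for speculative work on other edges. In our case the payment goes toward the root, and it is placed by the parking process on trees~\cite{LP16}.

Bender et al.~\cite{BCC19} studied the throughput of a single buffer under random arrivals as a ball recycling game. Theorem~\ref{thm:blind} rests on the same phenomenon: a buffer of size $B$ with $F$ equally likely exits releases only $O(B/F)$ messages per flush.

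\section{Preliminaries}

\subsection{Problem Definition}

An instance consists of a static search tree $T$ with all leaves at depth $h\ge1$, a finite set $M$ of messages, and positive integers $P$ and $B$. Message $m$ appears in the root at its integer \defn{release time} $r(m)\ge0$. Its key determines its \defn{target leaf}, and the leaves are ordered by key. The \defn{path} of $m$ leads from the root to this leaf. We say that $m$ is \defn{bound for} each node and edge of its path. For a set $A$ of messages, $\spn(A)$ is the set of edges on their paths.

The \defn{level} of an edge is $1$ if it enters a leaf and increases by one with each step toward the root. Edges leaving the root have level $h$. The parent and the ancestors of an edge are the edges above it.

\paragraph{Flushes and Buffers}
A schedule is a sequence of \defn{steps}. At speed $s$, step $j$ occupies the time interval $[(j-1)/s,j/s]$. A step consists of at most $P$ flushes, not necessarily on distinct edges. A flush moves at most $B$ messages from a node to a child, and no message moves twice in one step.

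A message \defn{waits} at a node during a step if it is in that node both before and after the step. A schedule is \defn{valid} if it delivers every message and, in each step, at most $B$ messages wait at each internal non-root node. As in~\cite{CJMS24}, the root and the leaves have unlimited space, and a message that leaves a node immediately does not count against its buffer.

\paragraph{What the Scheduler Knows}
Initially the scheduler knows $h$, $P$, $B$, and the pivots of the root. It learns of a message and its key at the release time. It learns the pivots of any other node at the first flush into that node, and we then say that the edge has been \defn{read}. A flush may be empty, so an edge can be read without moving any message, at the cost of one flush. Only edges out of nodes with known pivots can be flushed. The scheduler remembers what it has read. A message is \defn{located} if all edges of its path have been read.

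\paragraph{Cost}
Let $C(m)$ be the time at which $m$ reaches its target leaf, or \defn{finishes}. Its flow time is $C(m)-r(m)$. At speed one, every flow time is at least $h$. For weighted completion time, each message has a weight $w(m)>0$ that is revealed on release, and the cost is $\sum_m w(m)C(m)$. We write $\OPT$ for both an optimal speed-one schedule and its cost. The instance is fixed before any random choices are made.

Throughout the paper we set $b=\max\{1,\lfloor B/4\rfloor\}$. Then $B\le 7b$, and either $b=1$ or $4b\le B$.

\subsection{Two Basic Bounds}

A flush crosses one edge and carries at most $B$ messages. This gives our lower bound on the optimum.

\begin{observation}\label{obs:opt}
If a speed-one schedule moves a set $A$ from the root to the leaves within a time interval of length $x$, then $|\spn(A)|\le Px$ and $h|A|\le PBx$.
\end{observation}

A \defn{sweep} performs a collection of flushes one level at a time, starting at the root. The flushes on a level may depend on what was read above it. Each level has at most one step with fewer than $P$ flushes.

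\begin{observation}\label{obs:sweep}
A sweep with $x$ flushes takes at most $h+x/P$ steps.
\end{observation}

\section{Routing and Exploring}

In this section we give two subroutines. The first moves messages along known paths without overfilling any buffer. The second decides which edges to read. Together they prove Theorems~\ref{thm:completion} and~\ref{thm:max}.

\subsection{Routing Along Known Paths}

\begin{lemma}\label{lem:route}
Let $A$ be a set of messages in the root, each with a destination on its path, such that no destination is a proper ancestor of another. Suppose that the paths to the destinations are known and that their union has $\sigma$ edges. Then $A$ can be moved to its destinations in
\[
 O\!\left(h+\frac{\sigma}{P}+\frac{h|A|}{Pb}\right)
\]
steps. In each step and at each internal non-root node $v$, at most $3b$ messages of $A$ with destination other than $v$ wait. If $b=1$, none do.
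\end{lemma}

\begin{proof}
Sort $A$ by key and cut it into $k=\lceil |A|/b\rceil$ \defn{blocks} of at most $b$ consecutive messages. Each block uses one flush on every edge that it needs. The blocks needing a given edge are consecutive, and the edges shared by two adjacent blocks form a path. Hence there are at most $\sigma+hk$ flushes.

The \defn{fork} of a block is the lowest common ancestor of its destinations. Call the flushes above the fork \defn{trunk} flushes, and those leaving the fork \defn{exit} flushes. We first perform all trunk and exit flushes, and then perform the others in one sweep. The trunk flushes of a block will occupy consecutive steps.

If $P=1$, perform the trunk and exit flushes one block at a time. Otherwise let $q=\lfloor P/2\rfloor$, and take a table with $q$ cells per row, read in row order. Lay out the blocks one after another. A block with $x$ exit flushes receives $x+h$ consecutive cells, and its exit flushes go in the first $x$ of them. The flushes in row $i\ge1$ are performed in step $h+i$. If the first cell of a block lies in row $i$, its trunk flushes occupy the steps immediately before step $h+i$.

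The blocks that perform a trunk flush in a given step have their first cells in $h$ consecutive rows. First cells are at least $h$ apart, so there are at most $q$ such blocks. Thus every step has at most $2q\le P$ flushes. The table has at most $\sigma+2hk$ cells. With Observation~\ref{obs:sweep}, this gives the time bound.

It remains to count waiting messages. No block waits at a non-root node above its fork. At most one block waits at a non-root fork in any step: this is clear for $P=1$, and otherwise its cells must cross the end of the current row. Suppose that messages of a block wait at a node $v$ strictly below its fork. Then the block contains both a message bound for $v$ and a message not bound for $v$. The messages bound for $v$ are consecutive in key order, so there are at most two such blocks. This gives three blocks in total. If $b=1$, the fork of every block is its destination.
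\end{proof}

\subsection{Exploring Unknown Paths}\label{sec:explore}

Let $W$ be a set of released messages with total weight $w(W)$. For $e\in\spn(W)$, let $n_e$ be the weight of the messages of $W$ that are bound for $e$. We split the cost of reading $e$ among these messages, so that $m$ pays $w(m)/n_e$.

Let $\tau(e)$ be the sum of $1/n_f$ over the currently unread edges $f$ from the root down to and including $e$. Let $\tau(m)$ be this value for the last edge on the path of $m$. To \defn{explore} $W$ with \defn{credit} $c$, read all unread edges $e\in\spn(W)$ with $\tau(e)\le c$. This can be done in a sweep, since $n_e$ and $\tau(e)$ can be computed from the keys and the pivots above $e$. Every message with $\tau(m)\le c$ is located afterwards.

\begin{lemma}\label{lem:explore}
Exploring $W$ with credit $c$ reads at most $c\,w(W)$ edges. For every $A\subseteq W$, the messages of $A$ that are not located afterwards have weight at most $|\spn(A)|/c$.
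\end{lemma}

\begin{proof}
The payments for each edge sum to one, and $m$ pays at most $c\,w(m)$. This proves the first claim. For the second, each edge of $\spn(A)$ contributes at most one to $\sum_{m\in A}w(m)\tau(m)$, and an unlocated message has $\tau(m)>c$.
\end{proof}

For flow time we cannot afford to lose the unspent part of a credit, so we spend it at random.

\begin{lemma}\label{lem:randexplore}
Suppose that all weights are one and $c|W|$ is an integer. There is a randomized sweep that reads at most $c|W|$ edges such that each $m\in W$ either is located with probability one or pays $c$ in expectation.
\end{lemma}

\begin{proof}
Explore with credit $c$. Call an unread edge $e\in\spn(W)$ a frontier edge if $\tau(e)-1/n_e\le c<\tau(e)$, and let $p_e=1-n_e(\tau(e)-c)$. Place intervals of lengths $p_e$ end to end on the real line. Read the frontier edges whose intervals contain a point of a uniformly shifted copy of the integers. Edge $e$ is read with probability $p_e$, and at most $\lceil\sum_e p_e\rceil$ frontier edges are read. The intervals can be laid out as the sweep discovers them.

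A message with $\tau(m)>c$ has exactly one frontier edge on its path. Hence every message pays $\min\{c,\tau(m)\}$ in expectation. Summing over $W$, the number of edges read deterministically plus $\sum_e p_e$ is at most the integer $c|W|$.
\end{proof}

\subsection{Completion Time and Maximum Flow Time}

For completion time we use phases of doubling length, a standard framework for this objective~\cite{HSSW97}.

\begin{proof}[Proof of Theorem~\ref{thm:completion}]
Let $x_i=2^ih$. For a large integer constant $\gamma_1$, phase $i\ge0$ runs from time $\gamma_1x_i$ to time $2\gamma_1x_i$. Let $W$ be the set of released, unfinished messages at its start. If $W$ is nonempty, explore it with credit $4Px_i/w(W)$. Then use Lemma~\ref{lem:route} to deliver the $PBx_i/h$ heaviest located messages of $W$, or all of them if there are fewer. All other messages remain in the root.

By Lemma~\ref{lem:explore}, at most $8Px_i$ edges are read in phases $0,\dots,i$. These include the paths of all located messages. Thus the phase takes $O(x_i)$ steps, and it fits if $\gamma_1$ is large enough. Lemma~\ref{lem:route} shows that no buffer is overfilled.

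Let $U_i$ be the weight that is unfinished after phase $i$, including unreleased messages, and let $U_{-1}=w(M)$. Let $U_i^*$ be the weight that $\OPT$ has not finished by time $x_i$. Let $A$ consist of the messages that $\OPT$ finishes by $x_i$ and that we have not finished before phase $i$. Then $A\subseteq W$ and $w(A)\ge U_{i-1}-U_i^*$.

By Observation~\ref{obs:opt} and Lemma~\ref{lem:explore}, the unlocated part of $A$ has weight at most $w(W)/4\le U_{i-1}/4$. Since $|A|\le PBx_i/h$, we deliver at least the weight of the located part of $A$. Therefore
\[
 U_i\le U_i^*+U_{i-1}/4 .
\]
Let $Z=\sum_{i\ge0}x_iU_{i-1}$. This sum is finite because $U_i^*$ is eventually zero, and our cost is at most $2\gamma_1Z$. We have $hU_{-1}\le\OPT$ and $\sum_i x_iU_i^*\le2\,\OPT$. Hence
\[
 Z=hU_{-1}+2\sum_{i\ge0}x_iU_i\le5\,\OPT+Z/2,
\]
and so $Z\le10\,\OPT$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
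Whenever the scheduler is idle and the root is nonempty, it takes all messages in the root as a batch $A$. It reads $\spn(A)$ in a sweep and delivers $A$ by Lemma~\ref{lem:route}. For an integer constant $\gamma_2$, this takes at most $\gamma_2\bigl(h+|\spn(A)|/P+h|A|/(PB)\bigr)$ steps. We use speed $4\gamma_2$.

We claim that every batch takes time at most $\frac32\OPT$. By induction, the messages of a batch were released within an interval of length $d\le\frac32\OPT$. The optimum delivers them within an interval of length $d+\OPT$. By Observation~\ref{obs:opt}, the batch takes time at most $(h+2d+2\,\OPT)/4\le\frac32\OPT$. Every message finishes within two batches, so its flow time is at most $3\,\OPT$.
\end{proof}

\section{Refreshing Root-to-Leaf Paths}\label{sec:refresh}

The algorithms above keep all unfinished messages in the root between batches. For total flow time we leave messages inside the tree, and so we have to deal with convoys. In this section we treat that problem on its own, without capacities or buffers.

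We maintain a timestamp $\due(e)$ for each edge. The intention is that every message bound for $e$ and released by time $\due(e)$ should cross $e$. Timestamps must be \defn{monotone}, meaning that the value at an edge is at most the value at its parent. The operation $\Refresh(m)$ must make $\due(e)\ge r(m)$ on the whole path of $m$. Each change of a timestamp will later cost at most one flush, so our goal is to make few changes.

\subsection{The Refresh Rule}

Each edge is \defn{blank}, \defn{reserved}, or \defn{active}. It also has a second timestamp $\base(e)$, which records when it was last refreshed from the root. Initially all edges are blank and all timestamps are $-1$.

Informally, an active edge is one that every schedule has had to flush, and it pays for reserving two more edges above it. We may begin anywhere in the reserved part of a path. To make different branches agree on where to begin, we use a fixed ranking of the levels.

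The \defn{rank} of a level $2^i$ is the largest $j$ such that $2^j$ divides $i+1$. Levels that are not powers of two have no rank. There are at most $\Lambda$ ranks. Between two levels of the same rank there is one of higher rank, so any interval containing a power of two has a unique level of highest rank.

Calls are made at nondecreasing times. Consider a call $\Refresh(m)$ at time $t\ge r(m)$, and let $e_i$ be the edge of level $i$ on the path of $m$.
\begin{enumerate}
\item \defn{Activate} every $e_i$ that is not yet active and has $\base(e_i)<r(m)$.
\item For each edge $e$ just activated, do the following twice. If $e$ has a blank ancestor, reserve the lowest one and call it an \defn{heir} of $e$.
\item If $e_h$ is not blank, \defn{reset} every edge $e$ of $T$ such that $e$ and all its ancestors are nonblank. That is, make these edges blank and set $\base(e)=\due(e)=t$. Then stop.
\item Otherwise, let $L$ be the largest index such that $e_1,\dots,e_L$ are active, and let $U<h$ be the largest index such that $e_1,\dots,e_U$ are nonblank. If $L=0$, stop. If $L\ge1$, \defn{pick} the level $z\in[L,U]$ of highest rank, and set
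\[
 \due(e_i)\gets\max\{\due(e_i),\base(e_{z+1})\}\qquad\text{for all } i\le z .
\]
\end{enumerate}

A \defn{life} of an edge begins when it becomes nonblank and ends when it is next reset. An edge is reserved at most once per life, so each life is the heir of at most one other life. The following is immediate from Step~3.

\begin{observation}\label{obs:together}
If an edge and its parent are both nonblank, then their current lives end together.
\end{observation}

\begin{lemma}\label{lem:refresh}
The rule is well defined and has the following properties.
\begin{enumerate}
\item[(a)] Both timestamps are monotone and never decrease, and $\base(e)\le\due(e)\le t$.
\item[(b)] After $\Refresh(m)$, every edge on the path of $m$ has $\due(e)\ge r(m)$.
\item[(c)] If an edge is activated at time $t$, and is later activated again by $\Refresh(m')$, then $r(m')>t$.
\item[(d)] After Step~3, every active edge has two heirs, and all edges from it up to its heirs are nonblank.
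\end{enumerate}
\end{lemma}

\begin{proof}
We use induction over the calls. A reset assigns the latest time so far to a set of edges closed under taking ancestors. Step~4 uses the value $\base(e_{z+1})\le\due(e_{z+1})$. Both preserve~(a). By monotonicity, the edges of the path with $\base(e_i)<r(m)$ form a bottom segment, and all of them are active after Step~1.

Edges of level $h$ are blank between calls. If $e_h$ becomes nonblank, it is either activated or reserved as the lowest blank ancestor of an activated edge. In both cases the whole path is nonblank and is reset, which gives~(b). An edge that fails to obtain two heirs has no blank ancestor, so it is reset at once. For any other active edge, (d) holds when its heirs are chosen, and Observation~\ref{obs:together} preserves it.

Suppose that Step~4 is reached. By~(d), the edges $e_1,\dots,e_L$ have $2L$ distinct heirs among $e_1,\dots,e_U$. So $U\ge2L$, and if $L\ge1$ then $[L,U]$ contains a power of two. The edge $e_{L+1}$ is not active, so $\base(e_i)\ge r(m)$ for all $i>L$. Since $z\ge L$, this proves~(b).

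Finally, an edge is reset between any two of its activations. After that reset, $\base(e)$ is at least the time of the first activation. This proves~(c).
\end{proof}

\subsection{Counting the Changes}

A bound on the total number of changes would not suffice for flow time, because work saved long ago cannot be spent during a backlog. We need a bound for every interval of calls, whatever the state at its start.

\begin{lemma}\label{lem:changes}
Let $H$ be a set of edges closed under taking ancestors. In any sequence of consecutive calls with $a$ activations in total, the values $\due(e)$ with $e\in H$ change at most $5\Lambda(|H|+3a)$ times.
\end{lemma}

\begin{proof}
Ignore all calls after the sequence. Let $\mathcal L$ be the set of lives of edges in $H$ that are in progress when the sequence starts or that begin during it. An activation begins at most three lives, so $|\mathcal L|\le|H|+3a$. Every change that we must count occurs during a life in $\mathcal L$ or at the reset that ends it. An heir is an ancestor whose life ends at the same time, so the heirs of a life in $\mathcal L$ are also in $\mathcal L$.

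We divide each life into epochs. We show that an epoch has at most $2\Lambda$ changes from Step~4, and that the lives in $\mathcal L$ have at most two epochs on average.

\emph{Defining the epochs.}
For a nonblank edge $e$, let $\tp(e)$ be the largest level such that all edges from $e$ up to that level are nonblank. This value does not decrease during a life. Epoch $0$ begins with the life, and its \defn{goal} $x_0$ is the level of $e$. Suppose that, after Step~3 of some call, the life continues and all edges from $e$ up to level $x_j$ are active. Then epoch $j$ ends, and epoch $j+1$ begins with goal $x_{j+1}=\tp(e)$. By Lemma~\ref{lem:refresh}(d), the edge at level $\tp(e)$ is not active, so the new goal is not yet met.

\emph{The picks that change $\due(e)$ increase during a life.}
Suppose that a pick $z$ changes $\due(e)$, and let $f$ be the ancestor of $e$ at level $z+1$. Afterwards $\due(e)\ge\base(f)$. The edges from $e$ up to level $z$ stay nonblank for the rest of the life, so a reset of $f$ would also reset $e$. Thus $\base(f)$ is fixed for the rest of the life. By monotonicity of $\base$, no later pick $z'\le z$ can change $\due(e)$.

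\emph{An epoch has at most $2\Lambda$ such picks.}
Consider a pick that changes $\due(e)$ in epoch $j$. In that call $U=\tp(e)\ge x_j$. Also $L<x_j$, since the goal has not been met. So each of these picks is the level of highest rank in an interval containing $x_j$.

Let $z<z'$ be two of them. If $z'\le x_j$, then $z'$ lies in the interval from which $z$ was picked, so $z'$ has smaller rank than $z$. If $x_j\le z$, then $z$ lies in the interval from which $z'$ was picked, so $z'$ has larger rank than $z$. Hence each rank occurs at most once on each side of $x_j$.

\emph{Few lives have many epochs.}
Let generation $0$ of a life consist of the life itself, and let generation $j+1$ consist of the heirs of generation $j$. We claim that when epoch $j$ begins, generation $j$ has $2^j$ members, all between $e$ and level $x_j$. This is clear for $j=0$. When epoch $j+1$ begins, all these members are active. By Lemma~\ref{lem:refresh}(d) each has two heirs at levels at most $\tp(e)=x_{j+1}$, and different members have different heirs. This proves the claim.

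For fixed $j$, a life belongs to generation $j$ of at most one life. Therefore at most $|\mathcal L|/2^j$ lives in $\mathcal L$ reach epoch $j$, and there are at most $2|\mathcal L|$ epochs. Adding one change for each reset, the number of changes is at most $(4\Lambda+1)|\mathcal L|\le5\Lambda(|H|+3a)$.
\end{proof}

\section{Using Path Refreshing to Minimize Flow Time}

We now prove Theorem~\ref{thm:flow}. First we define the algorithm and show that it respects the buffers. Then we show that recent messages make steady progress, and that this progress can be charged to the flushes of $\OPT$.

\subsection{The Algorithm}

The algorithm works in \defn{rounds} of exactly $\gamma h$ steps, where $\gamma$ is the integer constant from Lemma~\ref{lem:valid}. We set
\[
 s=80000\,\gamma\Lambda,\qquad \delta=\gamma h/s,\qquad \beta=1/120 .
\]
We make no attempt to optimize these constants. At speed $s$, round $k\ge0$ starts at time $t_k=k\delta$.

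A message is \defn{alive} in round $k$ if it is released but not finished by time $t_k$. Only alive messages take part in the round. Let $N_k$ be their number. Order them by release time, breaking ties in a fixed way, and let $\pos_k(m)\in\{1,\dots,N_k\}$ be the position of $m$. The last $\lceil\beta N_k\rceil$ of them are \defn{recent}.

\paragraph{Heavy and Light Edges}
An edge is \defn{heavy} in a round if more than $b$ alive messages are bound for it, including those that have already crossed it. Otherwise it is \defn{light}. Every edge below a light edge is light. An \defn{entry} is a light edge with no light ancestor. A message is heavy if its whole path is heavy.

Below an entry, one flush or one buffer can hold all messages that need it. Above the entries, there are enough messages to pay for flushes by volume.

\paragraph{Serving a Message}
We run the rule of Section~\ref{sec:refresh}, and we keep a third timestamp $\sent(e)$, initially $-1$. To \defn{serve} a located message $m$ in round $k$, call $\Refresh(m)$ at time $t_k$. Then \defn{select} every light edge $e$ on the path of $m$ with $\sent(e)<\due(e)$, and set $\sent(e)=\due(e)$. This only updates our records, and the selected edges are flushed at the end of the round.

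The \defn{price} of serving $m$ is the number of selections plus $\Lambda$ times the number of activations. It can be computed before deciding whether to serve $m$.

\paragraph{A Round}
If $N_k=0$, the round is idle. Otherwise it has five parts.
\begin{enumerate}
\item \emph{Choose a window.} Arrange the alive messages on a circle in key order. Let $W$ be a uniformly random arc of $\min\{N_k,Pb\}$ messages, and let $c_k=Ph/|W|$.
\item \emph{Read.} In one sweep, read the heavy edges of $\spn(W)$. Then apply Lemma~\ref{lem:randexplore} to $W$ with credit $c_k$.
\item \emph{Serve.} Call $m\in W$ \defn{ready} if it is recent, located, and not heavy, and the last edge $e$ of its path has $\sent(e)<r(m)$. Perform $Ph$ trials, stopping early if the round has made $2Ph$ or more selections. In a trial, draw $m\in W$ uniformly. If $m$ is currently ready, serve it with probability one over its current price.
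\item \emph{Launch.} Apply Lemma~\ref{lem:route} to the following alive messages in the root. Those bound for a selected entry go to the lower endpoint of that entry. The heavy messages of $W$ go to their leaves.
\item \emph{Sweep.} Sweep the selected edges and the heavy edges of $\spn(W)$, omitting edges that leave the root. Each is flushed once, with all messages that are at its upper endpoint and bound for it.
\end{enumerate}
By Lemma~\ref{lem:refresh}(b), serving a ready message selects the last edge of its path. Its price is therefore at least one, as Part~3 requires. The algorithm uses only keys and pivots that it has seen, and a round takes polynomial computation.

\subsection{Validity}

\begin{lemma}\label{lem:valid}
There is a constant $\gamma$ such that every round fits in $\gamma h$ steps. No flush carries more than $B$ messages, and at most $B$ messages wait at any internal non-root node.
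\end{lemma}

\begin{proof}
The alive messages bound for an edge form an arc, and incomparable edges have disjoint arcs. In a family of disjoint arcs that meet $W$, at most two are not contained in $W$. Hence $\spn(W)$ has at most $P+2$ heavy edges per level, and at most $3Ph$ in total. Every selected entry lies in $\spn(W)$, so the same fact shows that Part~4 moves at most $|W|+2b\le3Pb$ messages.

Lemma~\ref{lem:randexplore} reads at most $Ph$ edges, and Part~3 makes at most $2Ph+h\le3Ph$ selections. No destination in Part~4 is a proper ancestor of another. The paths to the destinations consist of selected entries and heavy edges of $\spn(W)$, so they are known and have at most $6Ph$ edges. Observation~\ref{obs:sweep} and Lemma~\ref{lem:route} now bound the round by $O(h)$ steps.

For space, we maintain the following invariant outside of Part~4. For every internal non-root node $v$, at most $b$ messages bound for $v$ are in $v$ or in a non-root ancestor of $v$. Part~5 does not increase this count. Part~4 increases it only if $v$ lies below a selected entry, and then at most $b$ alive messages are bound for $v$ at all.

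Thus the flushes of Part~5 carry at most $b$ messages, and outside of Part~4 no buffer holds more than $b$. During Part~4, a message waiting at $v$ either is still at $v$ when Part~4 ends or is on its way to another destination. There are at most $b$ of the first kind. There are at most $3b$ of the second kind, and none if $b=1$. The total is at most $B$.
\end{proof}

\begin{lemma}\label{lem:sent}
At the end of each round, every message $m$ bound for an edge $e$ with $r(m)\le\sent(e)$ has crossed $e$. Every heavy message of $W$ finishes during the round.
\end{lemma}

\begin{proof}
A heavy message of $W$ is delivered by Part~4 if it is in the root, and by Part~5 otherwise.

For the first claim we use induction over the rounds. Since $\sent(e)\le t_k$, the claim concerns only messages released by the start of the round. It suffices to consider an edge $e$ selected in this round, and a message $m$ bound for $e$ with $r(m)\le\sent(e)$ that had not crossed $e$ before the round.

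After the last selection of $e$, each light ancestor $f$ has $\sent(f)=\due(f)\ge\due(e)\ge r(m)$. If $f$ was not selected in this round, then $\sent(f)\ge r(m)$ held before the round, and $m$ had already crossed $f$. So all light edges that $m$ still has to cross, down to $e$, are selected. The heavy ancestors of $e$ lie in $\spn(W)$. If $m$ is in the root, then its entry is selected and Part~4 moves it across the entry. In either case, Part~5 carries it the rest of the way.
\end{proof}

\subsection{Measuring Progress}

For a recent message $m\in W$ in round $k$, define the following.
\begin{itemize}
\item $\rho_k(m)$ is what $m$ pays in the application of Lemma~\ref{lem:randexplore}.
\item $\pi_k(m)$ is the price at which $m$ is served, or zero if it is not served. A message is no longer ready once it has been served.
\item $\iota_k(m)$ counts how many of two events occur in the round: $m$ becomes located, and $m$ finishes.
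\end{itemize}
For all other messages these quantities are zero. Note that $\sum_k\iota_k(m)\le2$. The \defn{progress} of $m$ is
\[
 g_k(m)=\rho_k(m)+\pi_k(m)+c_k\,\iota_k(m).
\]

\begin{lemma}\label{lem:progress}
Conditioned on the history before round $k$, every recent message $m$ satisfies
\[
 \E[g_k(m)]\ge\frac{Ph}{2N_k}\qquad\text{and}\qquad \E[\pi_k(m)]\le\frac{Ph}{N_k}.
\]
\end{lemma}

\begin{proof}
The window contains $m$ with probability $|W|/N_k$. Fix such a window. It suffices to show that $\E[g_k(m)]\ge c_k/2$ and $\E[\pi_k(m)]\le c_k$.

A trial in which $m$ is ready contributes exactly $1/|W|$ to $\pi_k(m)$ in expectation, whatever the price. There are at most $Ph$ trials, which gives the upper bound.

If $m$ is heavy, it finishes, so $g_k(m)\ge c_k$. If $m$ is not located at the start of the round, then by Lemma~\ref{lem:randexplore} either it becomes located or $\E[\rho_k(m)]=c_k$.

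In the remaining case $m$ is located and not heavy. The expected sum of all prices in the round is at most $Ph$. By Markov's inequality, with probability at least $1/2$ the round makes fewer than $2Ph$ selections, and so performs every trial. If $m$ is not ready in some trial, it finishes by Lemma~\ref{lem:sent}. Let $p$ be the probability that $m$ finishes. Then with probability at least $1/2-p$, all $Ph$ trials are performed with $m$ ready. So $\E[\pi_k(m)]\ge c_k(1/2-p)$, and $\E[g_k(m)]\ge c_k/2$.
\end{proof}

We now bound progress from above. An alive message is \defn{late} in round $k$ if $\OPT$ has finished it by time $t_k$.

Fix a last round $K$. For an integer $\lambda\ge0$, a \defn{$\lambda$-interval} is a maximal sequence of consecutive rounds $k\le K$ with $N_k>\lambda$. Consider pairs $(m,k)$ where $k$ is in this interval and $m$ is alive in round $k$. The pair is \defn{good} if $m$ is late and $\pos_k(m)>\lambda$, and it is \defn{bad} otherwise. The next lemma holds for every outcome of the random choices.

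\begin{lemma}\label{lem:interval}
For every $\lambda$-interval $I$,
\[
 \sum_{\text{good}}g_k(m)\le37\Lambda P\delta|I|+15\sum_{\text{bad}}\pi_k(m)+Ph\sum_{\text{good}}\frac{\iota_k(m)}{N_k}.
\]
\end{lemma}

\begin{proof}
Let $I=\{k_1,\dots,k_2\}$, and let $G$ be the set of messages in good pairs. At most $\lambda$ messages released by time $t_{k_1}-\delta$ are alive during $I$. Indeed, they were all alive in round $k_1-1$, and if $k_1=0$ there are none. These messages occupy the lowest positions, so every message of $G$ was released after that time.

Thus $\OPT$ moves $G$ from the root to the leaves within the interval $[t_{k_1}-\delta,t_{k_2}]$. It performs at most $Q=P\delta|I|$ flushes within this interval. Let $H=\spn(G)$. By Observation~\ref{obs:opt}, $|H|\le Q$ and $h|G|\le BQ\le7bQ$. We bound the three terms of the progress in turn.

An edge is first read only once, and the payments for it sum to at most one. Hence $\sum_{\text{good}}\rho_k(m)\le|H|\le Q$.

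Next, $c_k\le h/b+Ph/N_k$. Each message has at most two events, so
\[
 \sum_{\text{good}}c_k\,\iota_k(m)\le14Q+Ph\sum_{\text{good}}\frac{\iota_k(m)}{N_k}.
\]

It remains to bound the prices. Suppose that serving a good pair $(m,k)$ activates $e$. Then $\OPT$ flushes $e$ within $[r(m),t_k]$. By Lemma~\ref{lem:refresh}(c), these intervals are disjoint for different activations of $e$. So good pairs cause at most $Q$ activations.

Let $\Pi=\sum_{\text{bad}}\pi_k(m)$. Bad pairs cause at most $\Pi/\Lambda$ activations, by the definition of the price. Every edge selected for a good pair lies in $H$, and $\due(e)$ changes between any two selections of $e$. We apply Lemma~\ref{lem:changes} to all calls made during $I$. The number of selections for good pairs is at most
\[
 |H|+5\Lambda\bigl(|H|+3Q+3\Pi/\Lambda\bigr)\le21\Lambda Q+15\Pi .
\]
Adding $\Lambda Q$ for the activations gives $\sum_{\text{good}}\pi_k(m)\le22\Lambda Q+15\Pi$. The three bounds sum to the claim.
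\end{proof}

\subsection{Putting the Pieces Together}

\begin{proof}[Proof of Theorem~\ref{thm:flow}]
Let $N_k^*$ be the number of messages that are released but not finished in $\OPT$ by time $t_k$. At most $N_k^*$ alive messages are not late in round $k$. Let $a_k=\lceil\beta N_k\rceil$. All sums below are over rounds $k\le K$.

We add up Lemma~\ref{lem:interval} over all $\lambda$ and all $\lambda$-intervals. Round $k$ lies in a $\lambda$-interval for exactly $N_k$ values of $\lambda$. Only recent messages contribute, and they satisfy $N_k-\pos_k(m)<\beta N_k$. So a recent late message is good for $\pos_k(m)\ge N_k/2$ values of $\lambda$ and bad for fewer than $\beta N_k$ values. A message that is not late is bad for all $N_k$ values. We obtain
\begin{align*}
 \sum_k\sum_{m\text{ late}}\frac{N_k}{2}\,g_k(m)
 \le{}&37\Lambda P\delta\sum_kN_k+2Ph|M|\\
 &+15\sum_k\Bigl(\beta N_k\sum_{m\text{ late}}\pi_k(m)+N_k\sum_{m\text{ not late}}\pi_k(m)\Bigr).
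\end{align*}
The value $N_k$ and the sets of recent and late messages are determined before round $k$. We take expectations, apply Lemma~\ref{lem:progress}, and divide by $Ph$:
\[
 \frac14\,\E\sum_k(a_k-N_k^*)\le\frac{37\Lambda\delta}{h}\,\E\sum_kN_k+2|M|+15\,\E\sum_k(\beta a_k+N_k^*).
\]
Now $15\beta=1/8$ and $a_k/8\ge N_k/960$, while $37\Lambda\delta/h=37/80000<1/1920$. Rearranging gives
\[
 \E\sum_kN_k\le1920\Bigl(2|M|+16\sum_kN_k^*\Bigr).
\]
By monotone convergence, this also holds for the sums over all rounds. In particular every message finishes with probability one, and by Lemma~\ref{lem:valid} the schedule is valid.

A message that is alive in $j$ rounds has flow time at most $(j+1)\delta$. So our total flow time is at most $\delta\sum_kN_k+\delta|M|$. Similarly, $\delta\sum_kN_k^*\le\OPT+\delta|M|$. Finally, $\delta|M|\le h|M|\le\OPT$. The expected total flow time is therefore $O(\OPT)$.
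\end{proof}

\section{A Lower Bound Without Keys}

Our algorithms sort the messages in the root by key, which groups them by destination before the destinations are known. A blind scheduler can only do this grouping inside the tree, where space is limited.

\begin{proof}[Proof of Theorem~\ref{thm:blind}]
Let the root have a child $v$ with $F$ leaves. Any other subtrees are unused. Let $q=8B$, and release $qF$ messages at time zero, with targets chosen independently and uniformly among the leaves of $v$.

An offline schedule can divide the messages into at most $9F$ sets, each with at most $B$ messages and a single target. It delivers each set in two steps. Thus $\OPT\le18qF^2$.

Fix the random choices of a blind scheduler. Number the messages in the order in which they enter $v$, breaking ties in a fixed way. The scheduler knows nothing about the target of a message in the root, so the targets in this order are still independent and uniform. Cut the sequence into $F$ groups of $q$ messages. Let $y_j$ be the step in which the last message of group $j$ enters $v$, and let $y_0=0$.

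After any step, $v$ holds at most $B$ messages that waited and $B$ that just arrived. Hence at least $3q/4$ messages of group $j$ leave $v$ in steps $y_{j-1}+1,\dots,y_j$. They go to at most $y_j-y_{j-1}$ leaves. Let $X_\ell$ be the number of messages in the group with target $\ell$. By Cauchy--Schwarz,
\[
 (y_j-y_{j-1})\sum_\ell X_\ell^2\ge(3q/4)^2 .
\]
We have $\E\sum_\ell X_\ell^2\le q+q^2/F\le2q^2/F$. Jensen's inequality then gives $\E[y_j-y_{j-1}]\ge9F/32$.

Every message of group $j+1$ finishes after time $y_j/s$. The expected total completion time is therefore at least
\[
 \frac qs\sum_{j=1}^{F-1}\frac{9jF}{32}=\Omega(qF^3/s).
\]
Averaging over the choices of the scheduler, some fixed assignment of targets has expected ratio $\Omega(F/s)$. All release times are zero, so the same bound holds for flow time.
\end{proof}

\section{Conclusion}

For completion time, online arrivals and unknown paths together cost only a constant factor in WORMS. For flow time, speed $O(\log\log h)$ suffices to stay within a constant factor of a schedule that knows the entire workload and the entire tree. Neither result needs larger buffers.

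The main remaining question is whether constant speed suffices for total flow time. The height affects our speed only through Lemma~\ref{lem:changes}, so a refresh rule with a constant in place of $\Lambda$ would answer it. It would also be interesting to derandomize Theorem~\ref{thm:flow}, to extend it to weighted flow time, and to let the tree rebalance while messages are in its buffers.

\end{document}
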